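\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}
\newtheorem{proposition}{\scshape Proposition}
\newtheorem{lemma}{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{definition}{\scshape Definition}
\newtheorem{remark}{\scshape Remark}

\newcommand{\hd}{\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\os}{{\Omega^s}}
\newcommand{\of}{{\Omega^f}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\St}{\mathsf S}
\newcommand{\RR}{\mathsf R}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title{The sharp stability threshold for a Navier--Stokes fluid\\ above an undamped elastic layer with a moving interface}
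\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} {\small We consider a viscous incompressible fluid lying, under gravity $g\ge0$, on an elastic layer governed by the undamped linear wave equation. Coutand proved global existence near the canonical equilibrium when the elastic coefficient satisfies $\lambda\ge\max(1,cg^2)$ with $c$ large. We show that the conclusion of his theorem holds if and only if $\lambda>\lambda_c$, where $\lambda_c$ is explicit and linear in $g$. For $\lambda\le\lambda_c$, endpoint included, the equilibrium is nonlinearly unstable. We give the corresponding necessary and sufficient condition for every volume of the solid. We also prove global existence near oscillating flat interface solutions, whose amplitude may be arbitrarily large if the viscosity is large. All these global solutions converge to flat interface solutions.}

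\section{Introduction}

An elastic solid in contact with a viscous fluid is described by a hyperbolic and a parabolic equation, coupled across an interface which is one of the unknowns. Local in time solutions were constructed by Coutand and Shkoller \cite{CS1,CS2}, and later for less regular data in \cite{RV,BGT}, among other works.

The global theory for small data was first developed with damping added to the solid. We refer to \cite{IKLT,KO1,KO2}, and to the recent papers \cite{IKO,IK} for curved domains. Without damping, but with the interface held fixed, Disser and Luckas \cite{DL} proved global existence and convergence to waves which exert only a pressure on the fluid.

The closest work to ours is that of Coutand \cite{C}, who treated a moving interface with no damping. In his setting the solid is a layer of reference height $h_s$ and horizontal period $L$, which obeys the wave equation with coefficient $\lambda$ and lies below the fluid. He proved that solutions starting near the canonical equilibrium are global and stay near it, provided that $\lambda\ge\max(1,cg^2)$ for a large constant $c$. His smallness assumption also forces the average height $h_e$ of the solid to be close to $h_s$. He then showed that these solutions converge to \emph{flat interface solutions}, in which the fluid is at rest and the solid oscillates vertically.

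Our first aim is to find the exact range in which this theorem is true. For every viscosity, it is
\begin{equation}\label{lc}
\lambda>\lambda_c=\frac{gL}{4\pi}\,\tanh\Big(\frac{2\pi h_s}{L}\Big)\Big(1+\sqrt{1+4\pi^2h_s^2/L^2}\,\Big)\,.
\end{equation}
More generally, we decide the nonlinear stability of the equilibrium of any height $h_e$, for all values of the parameters. Without gravity, for instance, it is stable exactly when $h_e<2h_s$. Our second aim is to prove global existence near flat interface solutions which are far from any equilibrium.

We use the norms and the Stokes extension of \cite{C}, together with its central idea that the horizontal derivatives of the interface are square integrable in time. In \cite{C} this property comes from a multiplier identity in which gravity is a perturbation. Here we obtain it from an evolution equation on the interface and a splitting in time frequency. This only requires the second variation of the potential energy to be coercive.

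For instability we combine LaSalle's invariance principle with the \L ojasiewicz inequality \cite{Lo}, as is done for gradient systems \cite{Si,AK}. At the threshold the second variation is nonnegative, and we lower the energy at fourth order with a square pattern. Expansions of this kind are familiar in the mechanics literature on the elastic Rayleigh--Taylor instability \cite{Mo,Ch}.

The paper is organized as follows.

In Sections \ref{notation} and \ref{description}, we fix the notation and describe the problem. The theorems are stated in Section \ref{ALE}.

In Sections \ref{pressure} and \ref{identities}, we collect the elliptic estimates and energy identities. Section \ref{crucial} contains the $L^2$ in time estimate of the interface.

In Section \ref{local}, we prove local existence in the form that we need, and in Section \ref{global} we deduce global existence.

In Section \ref{instability}, we prove instability and compute the threshold. Section \ref{asymptotic} treats the behaviour in large time.

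\section{Notations}\label{notation}

\subsection{Domains and derivatives}

We fix $L,h,\lambda,\nu>0$, $g\ge0$ and $h_s,h_e\in(0,h)$. We set $\T=(\R/L\mathbb Z)^2$, $\mathbb K=\frac{2\pi}L\mathbb Z^2\setminus\{0\}$ and
\[
\os=\T\times(0,h_s)\,,\quad \Gamma=\T\times\{h_s\}\,,\quad \of=\T\times(h_s,h_s+h-h_e)\,,\quad\Omega=\os\cup\Gamma\cup\of\,.
\]
The bottom and top of $\Omega$ are $\Gamma_B$ and $\Gamma_{top}$. We write $d_3=(0,0,1)$, $F_{,j}=\p F/\p x_j$ and $\hd=(\p_1,\p_2)$. The horizontal part of a vector is $F^h$, and the average over $\T$ is $\ov F$. Repeated indices are summed.

\subsection{Sobolev spaces and constants}

The norms of $H^r(\of)$, $H^r(\os)$, $H^r(\Gamma)$ and $L^2(\Omega)$ are $\|\cdot\|_{r,f}$, $\|\cdot\|_{r,s}$, $|\cdot|_r$ and $\|\cdot\|$. The duality on $\Gamma$ is $\langle\cdot,\cdot\rangle$. We let $V=H^1_0(\Omega;\R^3)$, and $V_f$ is the space of restrictions of elements of $V$ to $\of$.

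We use three product rules without comment: $H^2(\of)$ multiplies $H^r(\of)$ for $0\le r\le2$, $H^1(\of)\cdot H^1(\of)\subset L^2(\of)$, and $H^{3/2}(\Gamma)$ multiplies $H^r(\Gamma)$ for $|r|\le3/2$.

The constants in $\lesssim$ and $O(\cdot)$, and those denoted $C$, may depend on the parameters and on the flat interface solution being perturbed, but not on time. Constants denoted $C_*$ or $c_*$ depend only on $L,h,h_s,h_e,\lambda,g$.

\subsection{Three linear operators}

For a vector field $\psi$ on $\Gamma$, let $\HH\psi$ be its harmonic extension to $\os$ vanishing on $\Gamma_B$. The operator $M\psi=\lambda(\HH\psi)_{,3}|_\Gamma$ is the Fourier multiplier
\[
m(k)=\lambda|k|\coth(|k|h_s)\,,\qquad m(0)=m_0=\lambda/h_s\,.
\]
If $z\in H^1(\os)$ vanishes on $\Gamma_B$ and has trace $\xi$ on $\Gamma$, then
\begin{equation}\label{harm}
\lambda\int_\os\nabla z:\nabla\HH\psi=\langle M\xi,\psi\rangle\,,\qquad
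\lambda\|\nabla z\|_{0,s}^2=\langle M\xi,\xi\rangle+\lambda\|\nabla(z-\HH\xi)\|_{0,s}^2\,.
\end{equation}
By regularity for the Dirichlet problem, the adjoint $\HH^*$ maps $H^r(\os)$ to $H^{r+1/2}(\Gamma)$ for $r=0,1$.

The Stokes extension $\St\psi\in V_f$ is defined by
\[
-\Delta\St\psi+\nabla\pi_\psi=0\,,\quad\dv\St\psi=-\frac1{|\of|}\int_\Gamma\psi^3\quad\text{in }\of\,,\qquad\St\psi=\psi\quad\text{on }\Gamma\,,\qquad\int_\of\pi_\psi=0\,.
\]
It commutes with $\hd$, and $\|\St\psi\|_{r,f}+\|\pi_\psi\|_{r-1,f}\le C_*|\psi|_{r-1/2}$ for $r=1,2,3$.

Finally, $\RR$ is a linear operator such that $\dv\RR p=p$ in $\of$, bounded from $L^2(\of)$ to $V$ and from $L^{3/2}(\of)$ to $W_0^{1,3/2}(\Omega)$. To obtain it, extend $p$ by a constant in $\os$ so that its integral vanishes, and apply Bogovskii's operator \cite[Chapter III]{Ga}.

\section{Description of the problem and of its flat interface solutions}\label{description}

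\subsection{The equations}

The solid particle $x\in\os$ is at $X=x+\eta(x,t)$. The fluid fills the region between $X(\Gamma,t)$ and $\{x_3=h\}$, and has velocity $u$ and pressure $p$. With $n=X_{,1}\times X_{,2}$ on $\Gamma$, the system solved in \cite{C} is
\begin{equation}\label{system}
\begin{aligned}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=-gd_3\,,\quad\dv u=0&&\text{in the fluid},\\
\eta_{tt}-\lambda\Delta\eta&=-gd_3&&\text{in }\os,\\
u\circ X=\eta_t\,,\qquad\lambda\eta_{,3}&=\big((\nu\nabla u-pI)\circ X\big)n&&\text{on }\Gamma,
\end{aligned}
\end{equation}
with $u=0$ on $\{x_3=h\}$ and $\eta=0$ on $\Gamma_B$. Note that $n$ is not normalized.

\subsection{Equilibria and flat interface solutions}

The \emph{equilibrium of height $h_e$} is $u=0$, $\eta=\alpha_ed_3$, where
\[
\alpha_e=\frac g{2\lambda}x_3(x_3-h_s)+\frac{h_e-h_s}{h_s}\,x_3\,.
\]
It is called canonical when $h_e=h_s$. A \emph{flat interface solution} of height $h_e$ is $u=0$, $\eta=\alpha d_3$, with
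\[
\alpha=\alpha_e+F(t+x_3/\sqrt\lambda)-F(t-x_3/\sqrt\lambda)\,,
\]
where $F\in H^3_{loc}(\R)$ has period $2h_s/\sqrt\lambda$. Its pressure is $-\tau(t)-g(x_3-h_e)$, where $\tau(t)=\lambda\alpha_{,3}(h_s,t)$. The function $\tau\in H^2_{loc}(\R)$ is periodic. Its mean value and its amplitude are
\[
\tau_e=\frac{gh_s}2+\lambda\,\frac{h_e-h_s}{h_s}>-\lambda\,,\qquad\mu=\|\tau-\tau_e\|_{L^\infty(\R)}\,.
\]
For the equilibrium, $\mu=0$.

\section{Arbitrary Lagrangian formulation and statement of the results}\label{ALE}

\subsection{The equations for the perturbation}

Fix a flat interface solution and set $w=\eta-\alpha d_3$ and $\zeta=w|_\Gamma$. We parametrize the fluid by the map $\tilde X=x+(h_e-h_s)d_3+\St\zeta$ on $\of$, and let
\[
J=\det\nabla\tilde X\,,\qquad a=(a_i^j)=\operatorname{Cof}\nabla\tilde X\,,\qquad K^{jl}=J^{-1}a_i^ja_i^l\,.
\]
We always assume that $|\zeta|_{5/2}\le\epsilon_*$, for a small fixed $\epsilon_*$. Then $\tilde X$ is a diffeomorphism and the interface is a $C^1$ graph in $\T\times(0,h)$. Moreover $J-1$, $a-I$ and $K-I$ are $O(|\zeta|_{5/2})$ in $H^2(\of)$, with $\frac12\le J\le2$ and $K\ge\frac12I$.

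Let $v=u\circ\tilde X$ and $\rho=J$ in $\of$, and let $v=w_t$ and $\rho=1$ in $\os$. Let $q$ be the difference between $p$ and the pressure of the flat interface solution, composed with $\tilde X$. The momentum equation and the stress condition become
\begin{equation}\label{strong}
Jv_t-\nu\dv(K\nabla v)+a\nabla q=f\quad\text{in }\of\,,\qquad\lambda w_{,3}=\nu K^{3j}v_{,j}-qn+\sigma\quad\text{on }\Gamma\,,
\end{equation}
where the trace of $v_{,j}$ is taken from $\of$, and
\begin{equation}\label{fsigma}
f=-a_i^j(v-\St\zeta_t)^iv_{,j}\,,\qquad\sigma=\tau(n-d_3)+g\zeta^3n\,.
\end{equation}
With
\[
\mathcal L(v,q,w;\phi)=\int_\Omega\rho v_t\cdot\phi+\int_\of(\nu K\nabla v-qa):\nabla\phi+\lambda\int_\os\nabla w:\nabla\phi\,,
\]
the system (\ref{system}) reads: $v(t)\in V$, $w=0$ on $\Gamma_B$, and
\begin{equation}\label{var}
\mathcal L(v,q,w;\phi)=\int_\of f\cdot\phi+\langle\sigma,\phi\rangle\quad\forall\phi\in V\,,\qquad a:\nabla v=0\ \text{ in }\of\,,\qquad w_t=v\ \text{ in }\os\,.
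\end{equation}

An integration by parts shows that for a smooth function $G$, the derivative of $\zeta\mapsto\int_\Gamma G(\zeta^3)n^3$ in the direction $\psi$ is
\begin{equation}\label{shape}
\langle G'(\zeta^3)n,\psi\rangle\,.
\end{equation}
Piola's identity gives $\langle n,v\rangle=-\int_\of a:\nabla v=0$. Hence $\Vol(\zeta)=\int_\Gamma\zeta^3n^3$ is constant in time. The volume of the solid is $L^2h_e+\Vol(\zeta)$.

\subsection{Local in time existence}

We work with
\begin{gather*}
N=\sum_{j=0}^2\big(\|\p_t^jv\|_{2-j,f}+\|\p_t^jv\|_{2-j,s}\big)+\|w\|_{3,s}\,,\qquad D=\sum_{j=0}^2\|\p_t^jv\|_{3-j,f}\,,\\
E(T)=\sup_{[0,T]}N^2+\int_0^TD^2\,dt\,.
\end{gather*}
Suprema in time are essential suprema. For the canonical equilibrium these are the norms of \cite{C}.

\begin{definition}
A \emph{solution} on $[0,T]$ is a solution of (\ref{fsigma})--(\ref{var}) with $E(T)<\infty$, $q\in L^2(\of\times(0,T))$ and $|\zeta|_{5/2}\le\epsilon_*$.

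Data $(w_0,v_0)$, with $w_0=0$ on $\Gamma_B$ and $v_0\in V$, are \emph{compatible} if there are $v_1\in V$, $v_2\in L^2(\Omega)$, $q_0\in H^1(\of)$ and $q_1\in L^2(\of)$ with the following property. When these are substituted for $v_t,v_{tt},q,q_t$ at $t=0$, the quantity $N$ is finite, and (\ref{var}) holds together with its first time derivative. We denote this value of $N$ by $N(0)$. Any admissible choice of $v_1,v_2,q_0,q_1$ may be used.
\end{definition}

\begin{proposition}\label{proplocal}
There are $\epsilon_l,T_l,C_l>0$ such that compatible data with $N(0)\le\epsilon_l$ generate a solution on $[0,T_l]$ with $E(T_l)\le C_l^2N(0)^2$. The same constants serve for any initial time. Two solutions with the same $(w_0,v_0)$ coincide, whatever their size.
\end{proposition}

\subsection{Statement of the theorems}

The stability condition is
\begin{equation}\label{S}\tag{S}
\tau_e^2<\inf_{k\in\mathbb K}\frac{m(k)\,(m(k)-g)}{|k|^2}\,.
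\end{equation}
It does not involve $\nu$ or $h$.

\begin{theorem}[Global in time existence]\label{thglobal}
Assume (\ref{S}). There is $c_*>0$ with the following property. Let $\nu>0$, and fix a flat interface solution of height $h_e$ such that
\begin{equation}\label{mu}
\mu+\mu^2\le c_*\nu\,.
\end{equation}
Then there are $\epsilon_0,C>0$ such that all compatible data with $N(0)\le\epsilon_0$ generate a unique solution on $[0,\infty)$, and
\begin{equation}\label{bound}
E(\infty)+\int_0^\infty|\hd\zeta|_{3/2}^2\,dt\le CN(0)^2\,.
\end{equation}
In particular this holds near the equilibrium, for every $\nu>0$.
\end{theorem}

\begin{theorem}[Instability]\label{thunstable}
Assume that (\ref{S}) fails, and take $\alpha=\alpha_e$. There are $\epsilon_1,\epsilon_2>0$ and a sequence of smooth compatible data, with $v_0=0$ and $N(0)\to0$, such that:
\begin{enumerate}
\item none of them generates a solution on $[0,\infty)$ with $\sup_t|\zeta|_{5/2}\le\epsilon_1$;
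\item each of them generates a solution on some interval $[0,T]$ with $\sup_{[0,T]}N>\epsilon_2$.
\end{enumerate}
Except when $g=0$ and $h_e=2h_s$, these data have the same solid volume as the equilibrium.
\end{theorem}

Call the equilibrium \emph{stable} if, for each $\epsilon>0$, all compatible data with $N(0)$ small enough generate a global solution with $\sup N\le\epsilon$.

\begin{theorem}[Sharp threshold]\label{thsharp}
The equilibrium of height $h_e$ is stable if and only if (\ref{S}) holds. In particular:
\begin{enumerate}
\item The canonical equilibrium is stable if and only if $\lambda>\lambda_c$, with $\lambda_c$ given by (\ref{lc}). For $g>0$ we have $gh_s/2<\lambda_c<gh_s$.
\item If $g=0$, the equilibrium of height $h_e$ is stable if and only if $h_e<2h_s$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asymptotic convergence]\label{thconv}
For a solution given by Theorem \ref{thglobal}, let $h_\infty=h_e+L^{-2}\Vol(\zeta(0))$. There is a flat interface solution $\alpha_\infty$ of height $h_\infty$ such that, for $1\le r<3$ and as $t\to\infty$,
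\[
\|v\|_{2,f}+\|v_t\|_{1,f}+|\zeta-(h_\infty-h_e)d_3|_{5/2}+\|\eta-\alpha_\infty d_3\|_{r,s}+\|(\eta-\alpha_\infty d_3)_t\|_{r-1,s}\to0\,.
\]
\end{theorem}

\begin{remark}
A remark after Theorem 1 of \cite{C} indicates, without proof, that its condition on $\lambda$ can be relaxed to $\lambda>0$. By Theorem \ref{thsharp}, this is the case exactly when $g=0$.
\end{remark}

\begin{remark}
Every flat interface solution satisfies (\ref{mu}) once $\nu$ is large. We do not claim that (\ref{mu}) is necessary. As in \cite{C}, perturbations may change the volume of the solid. If this is forbidden, our results decide stability in all cases but one, namely $g=0$, $h_e=2h_s$.
\end{remark}

\subsection{The meaning of the condition (\ref{S})}

We have $n=d_3+B\zeta+\zeta_{,1}\times\zeta_{,2}$, where $B$ is the symmetric operator $B\zeta=(-\hd\zeta^3,\dv\zeta^h)$. Set
\[
Q\zeta=M\zeta-\tau_eB\zeta-g\zeta^3d_3\,.
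\]
Then
\begin{equation}\label{sigmalin}
\sigma=(M-Q)\zeta+(\tau-\tau_e)B\zeta+\sigma_2\,,\qquad|\sigma_2|_{3/2}\lesssim|\zeta|_{5/2}|\hd\zeta|_{3/2}\,.
\end{equation}
At the frequency $k\in\mathbb K$, the operator $Q$ multiplies the horizontal component orthogonal to $k$ by $m(k)$. On the other two components it is unitarily equivalent to
\begin{equation}\label{symbol}
\begin{pmatrix}m(k)&-\tau_e|k|\\-\tau_e|k|&m(k)-g\end{pmatrix}\,,\qquad\text{with determinant}\quad\Delta_k=m(k)(m(k)-g)-\tau_e^2|k|^2\,.
\end{equation}
Condition (\ref{S}) says that $\inf\Delta_k/|k|^2>0$. Since $m(k)$ is comparable to $|k|$, it gives
\begin{equation}\label{coercive}
|\xi|_{1/2}^2\le C_*\langle Q\xi,\xi\rangle\qquad\text{whenever }\ov\xi=0\,.
\end{equation}
In all cases, $\Delta_k/|k|^2\to\lambda^2-\tau_e^2$ as $|k|\to\infty$.

\section{Pressure and elliptic estimates}\label{pressure}

In this section and the next we also consider the \emph{linear problem}. This is (\ref{var}) with given $f$ and $\sigma$, and with $J,a,K$ computed from a given $\hat\zeta$ such that $|\hat\zeta|_{5/2}\le\epsilon_*$. In the nonlinear problem, $\hat\zeta=\zeta$.

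\begin{lemma}\label{stokes}
Let $r\in\{1,2,3\}$. The problem
\[
\int_\of(\nu K\nabla u-pa):\nabla\phi=\int_\of(F\cdot\phi+G:\nabla\phi)+\langle\psi,\phi\rangle\quad\forall\phi\in V_f\,,\qquad a:\nabla u=\Lambda\,,
\]
has a unique solution in $V_f\times L^2(\of)$, and
\[
\|u\|_{r,f}+\|p\|_{r-1,f}\lesssim\|F\|_{\max(r-2,0),f}+\|G\|_{r-1,f}+\|\Lambda\|_{r-1,f}+|\psi|_{r-3/2}\,.
\]
\end{lemma}

\begin{proof}
For $K=a=I$ this is the classical Stokes problem with a Neumann condition on $\Gamma$. The case $r=1$ follows from coercivity and the surjectivity of $\dv:V_f\to L^2(\of)$. For $r=2,3$, one differentiates horizontally and then reads $u^3_{,3}$, $p_{,3}$ and $u^h_{,33}$ from the equations. The general case follows by a Neumann series, since $K-I$ and $a-I$ are small in $H^2(\of)$.
\end{proof}

Taking test functions which are harmonic in $\os$ in (\ref{var}), we find that $(v,q)$ solves this problem with
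\begin{equation}\label{quasi}
F=f-Jv_t\,,\qquad G=0\,,\qquad\Lambda=0\,,\qquad\psi=\sigma-M\zeta-\HH^*v_t\,.
\end{equation}
Together with the Dirichlet problem for $\lambda\Delta w=v_t$, this gives
\begin{equation}\label{ell1}
\|w\|_{3,s}+\|v\|_{3,f}+\|q\|_{2,f}\lesssim\|v_t\|_V+|\zeta|_{5/2}+\|f\|_{1,f}+|\sigma|_{3/2}\,.
\end{equation}
The case $r=1$, applied to differences in time, allows us to differentiate (\ref{quasi}). The case $r=2$ then gives
\begin{equation}\label{ell2}
\begin{aligned}
\|v\|_{2,s}+\|v_t\|_{2,f}+\|q_t\|_{1,f}\lesssim{}&\|v_{tt}\|+|\zeta_t|_{3/2}+\|f_t\|_{0,f}+|\sigma_t|_{1/2}\\
&+|\hat\zeta_t|_{5/2}\big(\|v\|_{2,f}+\|q\|_{1,f}+\|v_t\|\big)\,.
\end{aligned}
\end{equation}
Let
\[
N_*=N+\|v\|_{3,f}+\|v_t\|_{2,f}+\|q\|_{2,f}+\|q_t\|_{1,f}\,.
\]
For a solution of the nonlinear problem, (\ref{ell1}) bounds $|\zeta_t|_{5/2}$, so (\ref{ell2}) applies. As observed in \cite{C}, it follows that
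\begin{equation}\label{Nstar}
N_*\in L^\infty(0,T)\,,\qquad\text{and}\qquad N_*\lesssim N\quad\text{when }N\le1\,.
\end{equation}
The same estimates hold for compatible data. They also show that the state of a solution is compatible at almost every time. Finally, (\ref{strong}) gives, for $N\le1$,
\begin{equation}\label{gradq}
\|\nabla q\|_{1,f}\lesssim D\,,\qquad\|\nabla q\|_{0,f}\lesssim\|v\|_{2,f}+\|v_t\|_{0,f}\,.
\end{equation}

\section{Energy identities for the differentiated problems}\label{identities}

Here $\p$ is any of $\p_t,\p_1,\p_2$, and $\p^\gamma$ is a product of $|\gamma|\le2$ of them. We write $(u,p,z)=\p^\gamma(v,q,w)$ and
\[
e_\gamma=\frac12\int_\Omega\rho|u|^2+\frac\lambda2\int_\os|\nabla z|^2\,,\qquad\mathcal G=|\hd\hat\zeta|_{3/2}+\sum_{j=1}^3|\p_t^j\hat\zeta|_{7/2-j}\,.
\]

\begin{lemma}\label{energy}
Consider a solution of the linear problem with $|\hat\zeta_t|_{5/2}\le1$ and $N_*\in L^\infty(0,T)$. Assume that $D$, $\mathcal G$, $\|\p^\gamma f\|_{0,f}$ and $|\p^\gamma\sigma|_{-1/2}$ belong to $L^2(0,T)$. Then, in the sense of distributions on $(0,T)$,
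\begin{equation}\label{id}
\ddt(e_\gamma-b_\gamma)+\nu\int_\of K\nabla u:\nabla u=\int_\of\p^\gamma f\cdot u+\langle\p^\gamma\sigma,u\rangle+O(N_*\mathcal GD)\,.
\end{equation}
Here $b_\gamma=0$ unless $\p^\gamma=\p_t^2$, in which case $|b_\gamma|\lesssim(|\hat\zeta_t|_{5/2}+|\hat\zeta_{tt}|_{3/2})N_*^2$.
\end{lemma}

\begin{proof}
For $c=J,a,K$ we have $\|\hd c\|_{1,f}+\|c_t\|_{2,f}+\|c_{tt}\|_{1,f}+\|c_{ttt}\|_{0,f}\lesssim\mathcal G$. Applying $\p^\gamma$ to (\ref{var}) gives
\begin{equation}\label{diff}
\mathcal L(u,p,z;\phi)=\int_\of\p^\gamma f\cdot\phi+\langle\p^\gamma\sigma,\phi\rangle-\mathcal C(\phi)\,,\qquad a:\nabla u=\Lambda=-[\p^\gamma,a]:\nabla v\,,
\end{equation}
where
\[
\mathcal C(\phi)=\int_\of[\p^\gamma,J]v_t\cdot\phi+\big(\nu[\p^\gamma,K]\nabla v-[\p^\gamma,a]q\big):\nabla\phi\,.
\]
The commutators are sums of terms $\p^2c\,Y$, $\p c\,\p Y$ and $\p c\,Y$, with $Y\in\{v_t,\nabla v,q\}$. We have $\|Y\|_{2,f}+\|\p Y\|_{1,f}\lesssim N_*$, except when $\p Y=v_{tt}$. That factor occurs only in $\int\p J\,v_{tt}\cdot\phi$, which we estimate in $L^6\times L^2\times L^3$. Thus
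\begin{equation}\label{comm}
|\mathcal C(\phi)|\lesssim N_*\mathcal G\|\phi\|_{1,f}\,,\qquad\|\Lambda\|_{0,f}\lesssim\mathcal GD\,.
\end{equation}

Take $\phi=u$. The error terms are $\frac12\int J_t|u|^2-\mathcal C(u)+\int p\Lambda$. If $\p^\gamma\ne\p_t^2$, then $\|p\|_{0,f}\le N_*$ and (\ref{id}) follows. If $\p^\gamma=\p_t^2$, then $\Lambda=-2a_t:\nabla v_t-a_{tt}:\nabla v$. As in \cite{C}, we write
\begin{equation}\label{qtt}
\int_\of q_{tt}\Lambda=\ddt\int_\of q_t\Lambda-\int_\of q_t\Lambda_t\,,\qquad\Lambda_t=-2a_t:\nabla v_{tt}-3a_{tt}:\nabla v_t-a_{ttt}:\nabla v\,.
\end{equation}
Since $\|\Lambda_t\|_{0,f}\lesssim\mathcal GD$, we obtain (\ref{id}) with $b_\gamma=\int q_t\Lambda$.

For $|\gamma|\le1$ we have $u\in V$, and the computation is legitimate. For $\p^\gamma=\p\p'$, replace $\p$ by a difference quotient $\p^\varepsilon$. Test with $\p^\varepsilon\p'v\in V$ and integrate against a function in $C_c^\infty(0,T)$. After the integration by parts (\ref{qtt}), all difference quotients converge in the spaces used above, so the identity passes to the limit.
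\end{proof}

\section{An $L^2$ in time estimate for the interface under the condition (\ref{S})}\label{crucial}

Assume (\ref{S}), and consider a solution on $[0,T]$ with $\sup N$ small. Put
\[
\mathcal E=E(T)+\int_0^T|\hd\zeta|_{3/2}^2\,dt<\infty\,,\qquad N_+=\lim_{t\to0}\sup_{[0,t]}N\,,\qquad\ZZ=N_+^2+\mathcal E\sup_{[0,T]}N\,.
\]
We have $\mathcal G\lesssim D+|\hd\zeta|_{3/2}$. The product rules and (\ref{Nstar}) give $\|\p^\gamma f\|_{0,f}\lesssim ND$. Hence (\ref{id}) yields, for almost every $t$,
\begin{equation}\label{idint}
e_\gamma(t)+\nu\int_0^t\!\!\int_\of K\nabla u:\nabla u=\int_0^t\langle\p^\gamma\sigma,u\rangle+O(\ZZ)\,.
\end{equation}

\begin{proposition}\label{propcrucial}
There is $c_*>0$ such that, if (\ref{mu}) holds and $\p^\gamma$ consists of one or two horizontal derivatives, then
\[
\sup_{[0,T]}e_\gamma+\int_0^T\big(\|\nabla\p^\gamma v\|_{0,f}^2+|\p^\gamma\zeta|_{1/2}^2\big)\,dt\lesssim\ZZ\,.
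\]
\end{proposition}

\begin{proof}
Let $\xi=\p^\gamma\zeta$, so that $\ov\xi=0$ and $\xi_t=u|_\Gamma$. Let $\tilde\tau=\tau-\tau_e$ and
\[
A^2=\sup_{[0,T]}\big(\|u\|^2+\|z\|_{1,s}^2\big)\,,\qquad U^2=\int_0^T\|\nabla u\|_{0,f}^2\,,\qquad X^2=\int_0^T|\xi|_{1/2}^2\,.
\]
We write $[\,\cdot\,]$ for the norm of $L^2(0,T;H^{-1/2}(\Gamma))$.

\medskip\noindent{\bf Step 1. The energy.}
Insert (\ref{sigmalin}) in (\ref{idint}). The term $\langle(M-Q)\xi,\xi_t\rangle$ is a time derivative, and by (\ref{harm}),
\[
2e_\gamma-\langle(M-Q)\xi,\xi\rangle=\int_\Omega\rho|u|^2+\lambda\|\nabla(z-\HH\xi)\|_{0,s}^2+\langle Q\xi,\xi\rangle\,.
\]
From (\ref{coercive}) we get $A^2+\nu U^2\le C_*\mu XU+C\ZZ$, and so
\begin{equation}\label{step1}
A^2+\nu U^2\le C_*\frac{\mu^2}\nu X^2+C\ZZ\,.
\end{equation}

\noindent{\bf Step 2. An equation on the interface.}
For $\psi$ with zero average, define
\[
\langle y,\psi\rangle=\int_\os z_t\cdot\HH\psi+\int_\of u\cdot\St\psi\,,\qquad\langle S\xi,\psi\rangle=\int_\of\nabla\St\xi:\nabla\St\psi\,.
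\]
Then $|y|_{-1/2}\le C_*A$. The operator $S:H^{1/2}\to H^{-1/2}$ is bounded, symmetric and nonnegative. Since $u-\St\xi_t$ vanishes on $\p\of$,
\[
\int_\of\nabla u:\nabla\St\psi=\langle S\xi_t,\psi\rangle+\int_\of\pi_\psi\dv u\,.
\]
For smooth $\psi$, take $\phi=\HH\psi$ in $\os$ and $\phi=\St\psi$ in $\of$ in (\ref{diff}). As $\dv\St\psi=0$, we obtain
\begin{equation}\label{interface}
y_t+\nu S\xi_t+Q\xi=\tilde\tau B\xi+\mathsf r\,,\qquad[\mathsf r]^2\lesssim\ZZ\,.
\end{equation}
Indeed, $\mathsf r$ collects the contributions of $\mathcal C$, $\p^\gamma f$ and $\p^\gamma\sigma_2$, which were estimated above, and those of
\[
(J-1)u_t\,,\qquad(K-I)\nabla u\,,\qquad p\,(a-I)\,,\qquad\dv u=\p^\gamma\big((I-a):\nabla v\big)\,.
\]
These four terms are $O(ND)$ in $L^2(\of)$. For the third we use $|\gamma|\ge1$ and (\ref{gradq}).

\medskip\noindent{\bf Step 3. The inertia.}
We claim that
\begin{equation}\label{step3}
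[y]\le C_*\big(A+U+[y_t]\big)\,.
\end{equation}
This is clear if $T\le2$. Otherwise, take $\chi\in C_c^\infty(0,T)$ equal to $1$ on $[1,T-1]$ and bounded in $C^2$ independently of $T$. Then $[(1-\chi)y]\le C_*A$.

We split $\chi y$ at the time frequency $\omega_0=\pi\sqrt\lambda/(2h_s)$. The part with $|\omega|>\omega_0$ has norm at most $\omega_0^{-1}[(\chi y)_t]\le C_*(A+[y_t])$. For the other part, the Fourier transform in time of the wave equation gives
\[
(-\omega^2-\lambda\Delta)\widehat{\chi z}=\widehat G\,,\qquad G=2\chi'z_t+\chi''z\,,\qquad\|G\|_{L^2(\os\times\R)}\le C_*A\,.
\]
The first Dirichlet eigenvalue of $-\lambda\Delta$ in $\os$ is $4\omega_0^2$. Subtracting $\HH\widehat{\chi\xi}$, we therefore find
\[
\|\widehat{\chi z}\|_{0,s}\le C_*\big(\|\widehat G\|_{0,s}+|\widehat{\chi\xi}|_{1/2}\big)\qquad\text{for }|\omega|\le\omega_0\,.
\]
Multiply by $|\omega|$ and use Plancherel's theorem. The norm of $(\chi\xi)_t$ in $L^2(\R;H^{1/2})$ is at most $C_*(A+U)$. The same bound thus holds in $L^2(\os\times\R)$ for the low frequency part of $\chi z_t=(\chi z)_t-\chi'z$. The fluid part of $y$ contributes at most $C_*U$. This proves (\ref{step3}), and with (\ref{interface}) we get
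\begin{equation}\label{ybound}
[y]\le C_*\big(A+(1+\nu)U+(1+\mu)X+[\mathsf r]\big)\,.
\end{equation}

\noindent{\bf Step 4. Conclusion.}
Let $\theta(t)=-\int_t^T\tilde\tau$. Since $\tilde\tau$ is periodic with zero mean, $|\theta|\le C_*\mu$. Pair (\ref{interface}) with $\xi$ and integrate by parts in time:
\[
\int_0^T\langle Q\xi,\xi\rangle=\Big(\theta\langle B\xi,\xi\rangle-\langle y,\xi\rangle-\frac\nu2\langle S\xi,\xi\rangle\Big)\Big|_0^T+\int_0^T\big(\langle y-2\theta B\xi,\xi_t\rangle+\langle\mathsf r,\xi\rangle\big)\,.
\]
At time $T$, the first boundary term vanishes and the third has a favourable sign. Using (\ref{coercive}), (\ref{ybound}) and Young's inequality, we obtain
\[
X^2\le C_*\big(A^2+(1+\nu+\mu^2)U^2\big)+C\ZZ\,.
\]
By (\ref{step1}),
\[
X^2\le C_*\,\frac{\mu^2(1+\nu+\mu^2)}{\nu^2}\,X^2+C\ZZ\,.
\]
Under (\ref{mu}) the fraction is at most $c_*+2c_*^2$. For $c_*$ small we conclude that $X^2\lesssim\ZZ$, and (\ref{step1}) gives the rest.
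\end{proof}

\section{Proof of local in time existence}\label{local}

We now prove Proposition \ref{proplocal}. As in \cite{CS1}, we first obtain regularity in time and then recover regularity in space. The function $\tau$ enters only through its $H^2$ norm on a unit interval, so we may start at $t=0$.

\medskip\noindent{\bf Step 1. The iteration set.}
Let $N_0=N(0)$, $\zeta_0=w_0|_\Gamma$ and $R=C_1N_0$. We shall choose $C_1$ large, then $T\le1$ and $N_0$ small. Let $\mathcal K$ be the set of fields $\hat v$ on $\of\times(0,T)$ such that
\[
\hat v(0)=v_0\,,\quad\hat v_t(0)=v_1\,,\qquad\max\big(\|\hat v\|_{L^\infty H^3},\|\hat v_t\|_{L^\infty H^2},\|\hat v_{tt}\|_{L^2H^1}\big)\le R\,.
\]
It is convex and compact in $C([0,T];H^2(\of))$. For $C_1$ large it is not empty. To see this, extend $v_1|_{\of}$ to $H^2(\T\times\R)$, take $\hat v=v_0+\int_0^te^{-t'\sqrt{1-\Delta}}v_1\,dt'$, and use (\ref{Nstar}).

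For $\hat v\in\mathcal K$, let $\hat\zeta=\zeta_0+\int_0^t\hat v|_\Gamma$, and compute $J,a,K,f,\sigma$ from $(\hat\zeta,\hat v)$. At $t=0$, these functions and their first time derivatives take the values which appear in the compatibility conditions. We have $\|\mathcal G\|_{L^2(0,T)}\lesssim R$ and $|\hat\zeta|_{5/2}+|\hat\zeta_t|_{3/2}\lesssim N_0+TR$. With $N_1=N_0+T^{1/2}R+R^2$, it follows that
\[
\|f\|_{L^\infty H^1}+\|f_t\|_{L^\infty L^2}+\|f_{tt}\|_{L^2L^2}+\|\sigma\|_{L^\infty H^{3/2}}+\|\sigma_t\|_{L^\infty H^{1/2}}+\|\sigma_{tt}\|_{L^2H^{-1/2}}\lesssim N_1\,.
\]

\noindent{\bf Step 2. The linear problem with regularized coefficients.}
In the definition of $J,a,K$ only, replace $\hat\zeta-\zeta_0-tv_0|_\Gamma$ by a partial sum of its horizontal Fourier series. The compatibility conditions and the above bounds are preserved, and now
\[
\kappa(t)=1+\sum_{j=1}^3\|\p_t^j(J,a,K)\|_{L^\infty(\of)}\in L^2(0,T)\,.
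\]
The constants below do not depend on this truncation.

Choose increasing finite dimensional spaces $P_j\subset L^2(\of)$ and $V_j\subset V$, with dense unions, such that $q_0,q_1\in P_j$, $v_0,v_1\in V_j$ and $\RR P_j\subset V_j$. Since $\int p\,a:\nabla\RR p\ge\frac12\|p\|_{0,f}^2$, these pairs satisfy a uniform inf-sup condition.

We look for $(v,q)$ with values in $V_j\times P_j$, with $v(0)=v_0$ and $w=w_0+\int_0^tv$. We test the equation in (\ref{var}) against $V_j$ and the constraint against $P_j$. Once the constraint is differentiated in time, the inf-sup condition determines $(v_t,q)$ from $(v,w)$. We thus have a linear ordinary differential equation. Its solution $v$ is $H^3$ in time, and $q$ is $H^2$ in time.

By compatibility, $(v_t,q)(0)=(v_1,q_0)$. Moreover $\int\rho(v_{tt}(0)-v_2)\cdot\phi=0$ for all $\phi\in V_j$ satisfying the discrete constraint at $t=0$. Let $\Lambda$ be as in (\ref{qtt}). By the inf-sup condition, $v_{tt}(0)$ differs from such a $\phi$ by a field whose norm in $V$ is $O(\|\Lambda(0)\|_{0,f})=O(N_0)$. Hence $\|v_{tt}(0)\|\lesssim N_0$.

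Let $e$ denote $e_\gamma$ for $\p^\gamma=\p_t^2$, and let
\[
A(t)^2=N_1^2+\sup_{[0,t]}e+\int_0^t\|\nabla v_{tt}\|_{0,f}^2\,.
\]
Integration in time gives $\|v\|_V+\|v_t\|_V+\|w\|_{1,s}\lesssim A$. The inf-sup condition then gives $\|q\|_{0,f}+\|q_t\|_{0,f}\lesssim A$. Consequently
\[
|\mathcal C(\phi)|\lesssim\kappa A\|\phi\|_{1,f}\,,\qquad\|\Lambda_t\|_{0,f}\lesssim R\|\nabla v_{tt}\|_{0,f}+\kappa A\,,\qquad\|\Lambda\|_{0,f}\lesssim N_0+RA+\int_0^t\kappa A\,.
\]
The computation (\ref{diff}), (\ref{qtt}) with $\phi=v_{tt}$ is valid for the discrete system. For $R$ small it yields $A^2\lesssim N_1^2+\int_0^t\kappa^2A^2$, and so
\[
A(t)^2\le CN_1^2\exp\Big(C\int_0^t\kappa^2\Big)\,.
\]
Letting $j\to\infty$, we obtain a solution of the linear problem with
\[
v\in W^{1,\infty}(0,T;V)\,,\qquad v_{tt}\in L^\infty L^2(\Omega)\cap L^2H^1(\of)\,,\qquad q\in W^{1,\infty}L^2\,,\qquad\lim_{t\to0}\sup_{[0,t]}e\lesssim N_1^2\,.
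\]

\noindent{\bf Step 3. Regularity in space, and the fixed point.}
By (\ref{quasi}) and Lemma \ref{stokes}, the trace $\zeta_t=v|_\Gamma$ has the form $\mathcal A(t)\zeta+b(t)$. Here $b\in L^\infty H^{5/2}$, and $\mathcal A(t)$ is uniformly bounded on both $H^{1/2}(\Gamma)$ and $H^{5/2}(\Gamma)$. This differential equation has a unique solution in each of the two spaces, so $\zeta\in W^{1,\infty}H^{5/2}$. By (\ref{ell1}) and (\ref{ell2}), the quantity $Y^2=\sup N_*^2+\int_0^TD^2$ is finite.

Lemma \ref{energy} now gives $\sup e+\int_0^T\|\nabla v_{tt}\|_{0,f}^2\lesssim N_1^2+RY^2$. The same bound follows for $\sup\|v_t\|_V^2$. Also $|\zeta|_{5/2}+|\zeta_t|_{3/2}\lesssim N_0+TY$. Inserting these in (\ref{ell1}) and (\ref{ell2}), we find $Y\lesssim N_1+(R^{1/2}+T)Y$. With our order of choice of $C_1$, $T$ and $N_0$,
\[
Y\le C(N_0+T^{1/2}R+R^2)\le R\,.
\]
This bound does not involve $\kappa$, so we can remove the truncation by weak compactness.

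The solution of the linear problem is unique, as one sees by testing the equation for a difference with its velocity. Therefore $\hat v\mapsto v|_{\of}$ maps $\mathcal K$ into itself. Convergence in $\mathcal K$ implies, by interpolation, uniform convergence of $J,a,K,f,\sigma$. By compactness and uniqueness the map is continuous. Schauder's theorem gives a fixed point, which is the required solution.

\medskip\noindent{\bf Step 4. Uniqueness.}
Let $(u,z,\xi)$ be the difference of $(v,w,\zeta)$ and a second solution $(v',w',\zeta')$ with the same data. In this step constants depend on the bounds for $N_*$ given by (\ref{Nstar}). We have $\mathcal L(u,q-q',z;\phi)=\mathcal F(\phi)$, where the product rules give
\[
|\mathcal F(\phi)|\lesssim|\xi|_{1/2}\|\phi\|_{1,f}+\|u\|_{1,f}\|\phi\|_{0,f}\,.
\]
The function $\Lambda=a:\nabla u=(a'-a):\nabla v'$ satisfies
\[
\|\Lambda\|_{0,f}\lesssim|\xi|_{1/2}\,,\qquad\|\Lambda_t\|_{L^{3/2}}\lesssim|\xi|_{1/2}+\|u\|_{1,f}\,.
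\]
The operator $p\mapsto a:\nabla\RR p$ is close to the identity on $L^2$ and on $L^{3/2}$, and is Lipschitz in time. So $\varphi=\RR(a:\nabla\RR)^{-1}\Lambda$ satisfies $a:\nabla\varphi=\Lambda$, $\|\varphi\|_V\lesssim|\xi|_{1/2}$ and $\|\varphi_t\|\lesssim|\xi|_{1/2}+\|u\|_{1,f}$.

Take $\phi=u-\varphi$, which removes the pressure, and integrate $\int\rho u_t\cdot\varphi$ by parts in time. Let
\[
Y(t)^2=\sup_{[0,t]}\big(\|u\|^2+\|z\|_{1,s}^2\big)+\int_0^t\|u\|_{1,f}^2\,.
\]
Since $|\xi|_{1/2}\lesssim t^{1/2}Y$, we obtain $Y^2\lesssim t^{1/2}Y^2$ for $t\le1$. Hence $Y=0$ on an interval of fixed length, and we repeat the argument.\qed

\section{Existence for all positive time}\label{global}

We return to the setting of Section \ref{crucial}, and assume (\ref{mu}). Proposition \ref{propcrucial} gives $\int_0^T|\hd\zeta|_{3/2}^2\lesssim\ZZ$. We treat the other derivatives in (\ref{idint}) one after another.

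For $\gamma=0$, the identity $\langle n,v\rangle=0$ lets us replace $\zeta^3$ by $\zeta^3-\ov{\zeta^3}$ in $\langle\sigma,v\rangle$. Thus $|\langle\sigma,v\rangle|\lesssim|\hd\zeta|_{3/2}\|\nabla v\|_{0,f}$. Together with Proposition \ref{propcrucial}, this gives $\int_0^T|\zeta_t|_{5/2}^2\lesssim\ZZ$.

For $\p^\gamma=\p_t$ or $\hd\p_t$, we use $|\sigma_t|_{1/2}\lesssim|\hd\zeta|_{3/2}+|\zeta_t|_{5/2}$. This gives $\int_0^T|\zeta_{tt}|_{3/2}^2\lesssim\ZZ$.

For $\p^\gamma=\p_t^2$, we use
\[
|\sigma_{tt}|_{-1/2}\lesssim(1+|\tau''|)|\hd\zeta|_{3/2}+|\zeta_t|_{5/2}+|\zeta_{tt}|_{3/2}\,.
\]
Since $\tau''\in L^2_{loc}$ is periodic, the Sobolev inequality on unit time intervals gives
\[
\int_0^T|\tau''|^2|\hd\zeta|_{3/2}^2\lesssim N_+^2+\int_0^T\big(|\hd\zeta|_{3/2}^2+|\zeta_t|_{5/2}^2\big)\lesssim\ZZ\,.
\]
Altogether,
\begin{equation}\label{all}
\sum_{|\gamma|\le2}\Big(\sup_{[0,T]}e_\gamma+\int_0^T\|\nabla\p^\gamma v\|_{0,f}^2\Big)+\int_0^T|\hd\zeta|_{3/2}^2\lesssim\ZZ\,.
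\end{equation}

It remains to recover the vertical derivatives. In the solid, $\sum e_\gamma$ controls $|\zeta|_{5/2}^2+|\zeta_t|_{3/2}^2$. By the Dirichlet problems for $\lambda\Delta w=v_t$ and $\lambda\Delta v=v_{tt}$, it also controls $\|w\|_{3,s}^2+\|v\|_{2,s}^2$. In the fluid we write
\[
-\nu\Delta v+\nabla q=f-Jv_t+\nu\dv((K-I)\nabla v)+(I-a)\nabla q\,,\qquad\dv v=(I-a):\nabla v\,.
\]
We apply the Dirichlet estimates for the Stokes system \cite[Chapter IV]{Ga} to this problem and to its time derivative. With (\ref{gradq}), they give
\[
\|v\|_{3,f}+\|v_t\|_{2,f}+\|\nabla q_t\|_{0,f}\lesssim\sum_{|\gamma|\le2}\|\nabla\p^\gamma v\|_{0,f}+N\big(D+\|\nabla q_t\|_{0,f}\big)\,.
\]
Hence $\int_0^TD^2\lesssim\ZZ$. Finally, $\sup(\|v\|_{2,f}^2+\|v_t\|_{1,f}^2)\lesssim N_+^2+\int_0^TD^2$.

We have proved that $\mathcal E\lesssim N_+^2+\mathcal E\sup N$. So there are $\epsilon',C'>0$, independent of $T$, such that
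\begin{equation}\label{apriori}
\sup_{[0,T]}N\le\epsilon'\quad\Longrightarrow\quad\mathcal E\le(C'N_+)^2\,.
\end{equation}

We may assume that $C_l,C'\ge1$. Choose $\epsilon_0$ with $C_l^2C'\epsilon_0\le\min(\epsilon',\epsilon_l)$. The local solution has $N_+\le C_lN(0)$ and $N\le\epsilon'$ on $[0,T_l]$. Suppose that it exists on $[0,T]$, with $T\ge T_l$ and $N\le\epsilon'$. Then $N\le C'C_lN(0)$ there, by (\ref{apriori}). At almost any time in $(T-T_l/2,T)$ we can therefore apply Proposition \ref{proplocal}. By uniqueness, this extends the solution to $[0,T+T_l/2]$, still with $N\le\epsilon'$. By induction the solution is global, and (\ref{apriori}) gives (\ref{bound}). This proves Theorem \ref{thglobal}.\qed

\section{Instability when the condition (\ref{S}) fails}\label{instability}

In this section $\alpha=\alpha_e$, so that $\tau=\tau_e$.

\subsection{The energy law and the limits of global solutions}

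Define the potential energy and the total energy by
\begin{align*}
\PP(\zeta)&=\frac12\langle M\zeta,\zeta\rangle+\tau_e\int_\Gamma\zeta^3(1-n^3)-\frac g2\int_\Gamma(\zeta^3)^2n^3\,,\\
\WW&=\frac12\int_\Omega\rho|v|^2+\frac\lambda2\|\nabla(w-\HH\zeta)\|_{0,s}^2+\PP(\zeta)\,.
\end{align*}
By (\ref{shape}), the $L^2$ gradients are $\Vol'=n$ and $\PP'(\zeta)=M\zeta-\sigma=Q\zeta-\sigma_2$. Since $v=\St\zeta_t$ on $\p\of$ and $J_t=a:\nabla\St\zeta_t$, we have $\int_\of f\cdot v=-\frac12\int_\of J_t|v|^2$. Taking $\phi=v$ in (\ref{var}) therefore gives
\begin{equation}\label{law}
\ddt\WW=-\nu\int_\of K\nabla v:\nabla v\,.
\end{equation}
We call $\zeta$ \emph{critical} if $\PP'(\zeta)=c\,n(\zeta)$ for some constant $c$.

\begin{lemma}\label{limit}
For any solution on $[0,\infty)$, there are $t_j\to\infty$ such that $\zeta(t_j)$ converges weakly in $H^{5/2}(\Gamma)$ to a critical $\zeta_*$, with $\Vol(\zeta_*)=\Vol(\zeta(0))$ and $\PP(\zeta_*)\le\WW(0)$.
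\end{lemma}

\begin{proof}
Since $|\zeta|_{5/2}\le\epsilon_*$, the function $\PP(\zeta)$ is bounded. By (\ref{law}), $\|v\|$ is bounded and $\int_0^\infty\|v\|_{1,f}^2<\infty$. Choose $t_j\to\infty$ with $\zeta(t_j)\rightharpoonup\zeta_*$. As $\zeta_t\in L^2(0,\infty;H^{1/2})$, interpolation shows that $\zeta(t_j+t)\to\zeta_*$ in $H^{9/4}\subset C^1$, locally uniformly in $t$. The statements on $\Vol$ and $\PP$ follow.

Let $\Psi\in C_c^\infty(\T\times(0,h);\R^3)$ be divergence free. In (\ref{var}), take $\phi=\Psi\circ\tilde X$ in $\of$, extended harmonically to $\os$. Then $a:\nabla\phi=0$ and $\|\phi_t\|\lesssim\|v\|_{1,f}$. Thus, with constants depending on $\Psi$ and $\WW(0)$,
\[
\ddt\int_\Omega\rho v\cdot\phi+\langle\PP'(\zeta),\Psi\circ\tilde X\rangle=O\big(\|v\|_{1,f}+\|v\|_{1,f}^2\big)\,.
\]
Integrate over $[t_j,t_j+\ell]$ and let $j\to\infty$. If $\tilde X_*$ is the map associated with $\zeta_*$, we get $\ell\,|\langle\PP'(\zeta_*),\Psi\circ\tilde X_*\rangle|\le C$ for every $\ell$.

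The vector measure $\Psi\mapsto\langle\PP'(\zeta_*),\Psi\circ\tilde X_*\rangle$ therefore vanishes on divergence free fields. By de Rham's theorem it is the gradient of a function of bounded variation. This function is constant on each side of the graph $\tilde X_*(\Gamma)$, which means that $\PP'(\zeta_*)=c\,n(\zeta_*)$.
\end{proof}

\subsection{Compatible data at rest}

\begin{lemma}\label{data}
Let $\zeta_0$ be smooth with $|\zeta_0|_{5/2}\le\epsilon_*$. Let $c\in\R$, $0<\ell<\min(1,h_s)$ and $\varrho=c\,n(\zeta_0)-\PP'(\zeta_0)$. There are smooth compatible data with $v_0=0$ and $w_0|_\Gamma=\zeta_0$, such that
\[
N(0)\le C|\zeta_0|_{5/2}+C(\ell)|\varrho|_3\,,\qquad\WW(0)\le\PP(\zeta_0)+C\ell\,|\varrho|_1^2\,.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
w_0=\HH\zeta_0+z\,,\qquad z=\lambda^{-1}(x_3-h_s)\,\chi\Big(\frac{x_3-h_s}\ell\Big)\varrho\,.
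\]
On $\Gamma$ we have $\lambda w_{0,3}=\sigma+cn$ and $\Delta w_0=0$. So (\ref{var}) holds with $q_0=-c$, $v_1=0$ in $\of$ and $v_1=\lambda\Delta z$ in $\os$, and $v_1\in V$. Its time derivative holds with $v_2=0$ and $q_1=0$, because every term vanishes. Finally, $\|\nabla z\|_{0,s}^2\le C\ell|\varrho|_1^2$.
\end{proof}

\subsection{Interfaces with negative potential energy}

Since $\ov{n^3}=1$, the set $\{\Vol=0\}$ is parametrized by
\[
\Theta(\xi)=\xi-\Upsilon(\xi)d_3\,,\qquad\Upsilon(\xi)=\ov{\xi^3n^3(\xi)}\,,\qquad\text{where }\ov{\xi^3}=0\,.
\]
Substitution gives
\[
L^{-2}\PP(\Theta(\xi))=\tfrac12\ov{\xi\cdot M\xi}-\tau_e\Upsilon-\tfrac g2\ov{(\xi^3)^2n^3}+\tfrac{m_0+g}2\Upsilon^2\,.
\]
As $n^3=1+\dv\xi^h+\det\hd\xi^h$, this equals $\frac12\ov{\xi\cdot Q\xi}+P_3(\xi)+P_4(\xi)$ up to terms of degree at least five, where
\begin{align*}
P_3(\xi)&=-\tau_e\,\ov{\xi^3\det\hd\xi^h}-\tfrac g2\,\ov{(\xi^3)^2\dv\xi^h}\,,\\
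P_4(\xi)&=-\tfrac g2\,\ov{(\xi^3)^2\det\hd\xi^h}+\tfrac{m_0+g}2\Big(\ov{\xi^3\dv\xi^h}\Big)^2\,.
\end{align*}
For $k\in\mathbb K$ and $x\in\T$, let
\[
\varphi_k=\Big(\frac{\tau_ek}{m(k)}\sin(k\cdot x),\ \cos(k\cdot x)\Big)\,,\qquad\text{so that}\quad Q\varphi_k=\frac{\Delta_k}{m(k)}\cos(k\cdot x)\,d_3\,.
\]
In particular,
\begin{equation}\label{roll}
L^{-2}\PP(\Theta(\varepsilon\varphi_k))=\frac{\Delta_k}{4m(k)}\,\varepsilon^2+O(\varepsilon^3)\,.
\end{equation}

\begin{lemma}\label{negative}
If $\Delta_k\le0$ for some $k\in\mathbb K$, there are smooth compatible data with $v_0=0$, $\Vol(\zeta_0)=0$, $\WW(0)<0$ and $N(0)$ arbitrarily small.
\end{lemma}

\begin{proof}
If $\Delta_k<0$, apply Lemma \ref{data} with $\zeta_0=\Theta(\varepsilon\varphi_k)$ and $c=0$. Then $|\varrho|_3=O(\varepsilon)$. By (\ref{roll}), it suffices to fix $\ell$ small and let $\varepsilon\to0$.

Now let $\Delta_k=0$. The rotated vector $k^\perp$ also belongs to $\mathbb K$. Write $c_1,s_1$ for the cosine and sine of $k\cdot x$, and $c_2,s_2$ for those of $k^\perp\cdot x$. Let $m_1=m(k)$, $m_2=m(k+k^\perp)$ and $\delta=\tau_e|k|^2/m_1$. Then
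\begin{equation}\label{relations}
\tau_e\delta=m_1\delta^2/|k|^2=m_1-g\,,\qquad m_0\le m_1\,,\qquad m_2\le\sqrt2\,m_1\,.
\end{equation}
For real numbers $b_1,b_2$, set
\[
\varphi=\varphi_k+\varphi_{k^\perp}\,,\qquad\psi=\Big(b_1\,\frac{s_1c_2\,k+c_1s_2\,k^\perp}{\sqrt2\,|k|},\ b_2\,c_1c_2\Big)\,.
\]
We have $Q\varphi=0$ and $\varphi^3=c_1+c_2$. In the orthonormal frame given by $k$ and $k^\perp$, $\hd\varphi^h=\delta\operatorname{diag}(c_1,c_2)$, and both diagonal entries of $\hd\psi^h$ equal $b_1|k|c_1c_2/\sqrt2$. Hence $P_3(\varphi)=0$, and
\[
L^{-2}\PP\big(\Theta(\varepsilon\varphi+\varepsilon^2\psi)\big)=\mathsf c\,\varepsilon^4+O(\varepsilon^5)\,,\qquad\mathsf c=P_4(\varphi)+P_3'(\varphi)\psi+\tfrac12\ov{\psi\cdot Q\psi}\,.
\]
Using $\ov{c_1^2c_2^2}=\frac14$, $\ov{(c_1+c_2)^2}=1$ and $\ov{(c_1+c_2)^2c_1c_2}=\frac12$, we compute
\begin{align*}
P_4(\varphi)&=\delta^2\big(\tfrac{m_0}2+\tfrac g4\big)\,,\\
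P_3'(\varphi)\psi&=-\tfrac14\big(\sqrt2\,|k|(\tau_e\delta+g)b_1+\delta(\tau_e\delta+2g)b_2\big)=-\tfrac14\big(\sqrt2\,|k|m_1b_1+\delta(m_1+g)b_2\big)\,,\\
\tfrac12\ov{\psi\cdot Q\psi}&=\tfrac18\big(m_2(b_1^2+b_2^2)-gb_2^2-2\sqrt2\,\tau_e|k|b_1b_2\big)\,.
\end{align*}
If $\delta=0$, then $\mathsf c<0$ for $b_2=0$ and small $b_1>0$. If $\delta\ne0$, take $b_1=2\delta^2/|k|$ and $b_2=2\delta$. By (\ref{relations}), the last line is then at most $\frac12(\sqrt2-1)g\delta^2$. Therefore
\[
\mathsf c\le\frac{\delta^2}2\Big(m_0-(1+\sqrt2)m_1-\big(\tfrac32-\sqrt2\big)g\Big)<0\,.
\]

Apply Lemma \ref{data} with $\zeta_0=\Theta(\varepsilon\varphi+\varepsilon^2\psi)$ and $c=0$. Since $Q\varphi=0$, we have $|\varrho|_3=O(\varepsilon^2)$. So $\WW(0)\le(L^2\mathsf c+C\ell)\varepsilon^4+O(\varepsilon^5)$, and we conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{thunstable}}

We prove assertion 1 first. In each of the three cases below, we show that no small critical point can be the limit given by Lemma \ref{limit}.

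\medskip\noindent{\bf Case 1: $\tau_e\ne\lambda$.}
Since $\tau_e>-\lambda$, the ratio $\Delta_k/|k|^2$ has a nonzero limit. As (\ref{S}) fails, some $\Delta_k$ is nonpositive, and we take the data of Lemma \ref{negative}. It suffices to show that $\PP=0$ at all small critical points with $\Vol=0$.

These points are images under $\Theta$ of critical points of $\PP\circ\Theta$. The gradient of $\PP\circ\Theta$ is a polynomial map from $H^{5/2}$ to $H^{3/2}$, both spaces being restricted by $\ov{\xi^3}=0$. Its linear part is $Q$. By (\ref{symbol}), $Q$ has a finite dimensional kernel and is an isomorphism between the $L^2$ orthogonal complements of this kernel in the two spaces.

By the analytic implicit function theorem, the small critical points have the form $\xi_0+\Xi(\xi_0)$, where $\xi_0\in\ker Q$, $\Xi$ is analytic and $\Xi(0)=0$. Moreover $\xi_0$ is a critical point of the analytic function $\Phi(\xi_0)=\PP(\Theta(\xi_0+\Xi(\xi_0)))$. If $\ker Q=\{0\}$ we are done. Otherwise we use the \L ojasiewicz inequality \cite{Lo}: a real analytic function of finitely many variables with $\Phi(0)=0$ satisfies $|\Phi|^\beta\le C|\nabla\Phi|$ near $0$, for some $\beta\in(0,1)$. Thus $\Phi$ vanishes at its small critical points.

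\medskip
When $\tau_e=\lambda$, the operator $Q$ is not elliptic and this reduction is not available. We use symmetric data instead. Call a state \emph{$j$-symmetric} if it is independent of $x_2$, has period $L/j$ in $x_1$, and its vector fields have zero second component. The problem is invariant under horizontal translations and under the reflection in $x_2$. By uniqueness, $j$-symmetry is preserved in time, and it passes to $\zeta_*$.

A $j$-symmetric $\zeta$ has $n=d_3+B\zeta$. If it is critical and $\Vol(\zeta)=L^2s$, then
\begin{equation}\label{crit}
Q\zeta=c\,d_3+(c+g\zeta^3)B\zeta\,,\qquad\ov{\zeta^3}=s-\ov{\zeta^3\zeta^1_{,1}}\,,\qquad c=m_0\ov{\zeta^3}-gs\,.
\end{equation}
The last identity follows by averaging the third component of the first. We put $\zeta'=\zeta-\ov\zeta$ and $k_j=(2\pi j/L,0)$.

\medskip\noindent{\bf Case 2: $\tau_e=\lambda$ and $g>0$.}
Here $\Delta_k=\lambda^2|k|^2/\sinh^2(|k|h_s)-g\,m(k)$. Fix $j$ such that $\Delta_k\le-g\lambda|k|/2$ for $|k|\ge|k_j|$. The data built from $\varphi_{k_j}$ in Lemma \ref{negative} are $j$-symmetric, with $s=0$ and $\WW(0)<0$.

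For $|k|\ge|k_j|$, the matrices (\ref{symbol}) have uniformly bounded inverses. Let $\zeta$ be a $j$-symmetric solution of (\ref{crit}) with $s=0$ and $|\zeta|_{5/2}\le\epsilon_1$. Then $|c|+|\ov{\zeta^3}|\lesssim\epsilon_1|\zeta'|_0$, and
\[
|\zeta'|_0\lesssim|Q\zeta'|_0\lesssim\big(|c|+|\zeta^3|_0\big)\|B\zeta\|_{L^\infty}\lesssim\epsilon_1|\zeta'|_0\,.
\]
For $\epsilon_1$ small, $\zeta$ is therefore a constant horizontal vector. Hence $\PP(\zeta)\ge0>\WW(0)$.

\medskip\noindent{\bf Case 3: $\tau_e=\lambda$ and $g=0$, that is, $h_e=2h_s$.}
Take $\epsilon_1=\epsilon_*$ and let $s>0$ be small. Now $\Delta_k\to0$. Also $|\ov{\zeta^3\zeta^1_{,1}}|\lesssim j^{-4}|\zeta|_{5/2}^2$ for $j$-symmetric $\zeta$. We can thus choose $j=j(s)$ so that
\[
\Delta_k\le\lambda m_0s|k|^2\quad\text{for }|k|\ge|k_j|\,,
\]
and so that $|\ov{\zeta^3\zeta^1_{,1}}|\le s/2$ for all $j$-symmetric $\zeta$ with $|\zeta|_{5/2}\le\epsilon_*$.

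If such a $\zeta$ solves (\ref{crit}), then $c\ge m_0s/2$ and $(M-(\lambda+c)B)\zeta'=0$. But $m(k)^2\le(\lambda^2+\lambda m_0s)|k|^2<(\lambda+c)^2|k|^2$ for $|k|\ge|k_j|$. Hence $\zeta'=0$, $\zeta^3=s$ and $\PP(\zeta)\ge\frac12m_0L^2s^2$.

On the other hand, $\zeta_0=sd_3+\Theta(\varepsilon\varphi_{k_j})$ has $\Vol(\zeta_0)=L^2s$. By (\ref{roll}) and the identity $\Upsilon(\varepsilon\varphi_k)=\varepsilon^2\lambda|k|^2/(2m(k))$,
\[
L^{-2}\PP(\zeta_0)=\frac{m_0s^2}2+\frac{\Delta_{k_j}-2\lambda m_0s|k_j|^2}{4m(k_j)}\,\varepsilon^2+O(\varepsilon^3)\,,
\]
and the coefficient of $\varepsilon^2$ is negative. In Lemma \ref{data} take $c=m_0s$, so that $|\varrho|_3=O(\varepsilon)$. These remainders depend on $s$. Choosing $\ell$ and then $\varepsilon$ small, we obtain $j$-symmetric data with $\WW(0)<\frac12m_0L^2s^2$ and $N(0)\le Cs$, where $C$ is independent of $s$. Letting $s\to0$ completes the proof of assertion 1.

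\medskip
For assertion 2, choose $\epsilon_2\le\epsilon_l$ so that $N\le\epsilon_2$ implies $|\zeta|_{5/2}\le\epsilon_1$. We may assume $N(0)\le\epsilon_l$. If $N\le\epsilon_2$ on every interval of existence, Proposition \ref{proplocal} continues the solution to $[0,\infty)$. This contradicts assertion 1.\qed

\subsection{Proof of Theorem \ref{thsharp}}

The equivalence of stability with (\ref{S}) follows from Theorems \ref{thglobal} and \ref{thunstable}. If $g=0$, the infimum in (\ref{S}) is $\lambda^2$. The condition then reads $|h_e-h_s|<h_s$, that is, $h_e<2h_s$.

Let $g>0$ and $h_e=h_s$, so that $\tau_e=gh_s/2$. Solving the quadratic inequality $\Delta_k>0$ for $m(k)$, we find that it is equivalent to
\[
\lambda>gh_s\,\vartheta(|k|h_s)\,,\qquad\vartheta(\kappa)=\frac{(1+\sqrt{1+\kappa^2})\tanh\kappa}{2\kappa}\,.
\]
Since $\sinh\kappa>\kappa$,
\[
\frac{\vartheta'}\vartheta=\frac1{\sinh\kappa\cosh\kappa}-\frac1{\kappa\sqrt{1+\kappa^2}}<0\,.
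\]
So $\vartheta$ decreases from $1$ to $\frac12$. All the $\Delta_k$ are therefore positive exactly when $\lambda>gh_s\vartheta(2\pi h_s/L)=\lambda_c$. In that case $\lambda>\tau_e$, so $\Delta_k/|k|^2$ has a positive limit and (\ref{S}) holds.\qed

\section{Convergence in large time}\label{asymptotic}

We prove Theorem \ref{thconv}. For a vector field $G$, let $\Pi G=G-\ov{G^3}d_3$.

\subsection{The fluid and the interface}

By (\ref{bound}), the functions $v|_{\of}$, $v_t|_{\of}$ and $\hd\zeta$ belong to $H^1(0,\infty)$ with values in $H^2(\of)$, $H^1(\of)$ and $H^{3/2}(\Gamma)$ respectively. They therefore tend to $0$ in these spaces. By (\ref{Nstar}) and (\ref{gradq}), $q$ is bounded and $\nabla q\to0$ in $L^2(\of)$. The stress condition in (\ref{strong}) then shows that $\Pi w_{,3}\to0$ in $L^2(\Gamma)$.

\subsection{The solid}

Let $t_j\to\infty$. Since $N$ is bounded, a subsequence of $\Pi w(t_j+\cdot)$ converges in $C_{loc}(\R;H^2)\cap C^1_{loc}(\R;H^1)$ to a solution $W$ of the wave equation. It satisfies $W=0$ on $\Gamma_B$ and $W_t=W_{,3}=0$ on $\Gamma$.

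For each $t'$, the difference $W(\cdot+t')-W$ has zero Cauchy data on $\Gamma\times\R$. Its horizontal Fourier coefficients solve $Y_{tt}-\lambda Y_{,33}+\lambda|k|^2Y=0$. This equation is hyperbolic with $x_3$ as the evolution variable, so they vanish. Thus $W$ is stationary and harmonic, and its boundary conditions force $W=0$. We conclude that $(\Pi w,\Pi w_t)\to0$ in $H^2(\os)\times H^1(\os)$. In particular $\ov{\zeta^h}\to0$.

The remaining part $\ov{w^3}$ solves the one dimensional wave equation. By conservation of volume, its value at $x_3=h_s$ is
\[
\beta(t)=h_\infty-h_e-\ov{(\Pi\zeta)^3\,(n^3-1)}\,.
\]
By (\ref{bound}), both factors under the average belong to $H^2(0,\infty;L^2(\Gamma))$. Hence $\beta-(h_\infty-h_e)\in W^{2,1}(0,\infty)$, so that $\beta\to h_\infty-h_e$ and $\beta'\to0$. This completes the proof of the convergence of $\zeta$.

The function $\ov{w^3}-\beta x_3/h_s$ solves the wave equation with zero boundary values and source $-\beta''x_3/h_s\in L^1(0,\infty;L^2)$. By Duhamel's formula, it is asymptotic in $H_0^1\times L^2$ to a solution $W_\infty$ of the homogeneous Dirichlet problem. Set
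\[
\alpha_\infty=\alpha+(h_\infty-h_e)\frac{x_3}{h_s}+W_\infty\,.
\]
The stated convergence then holds for $r=1$. Now $\alpha_\infty$ is periodic in time, and $(\eta,\eta_t)$ is bounded in $H^3\times H^2$. By weak lower semicontinuity, $(\alpha_\infty,\p_t\alpha_\infty)$ is bounded in the same space. So $\alpha_\infty$ is a flat interface solution, and interpolation gives the convergence for all $r<3$.\qed

\begin{thebibliography}{99}
\small

\bibitem{AK} P.-A. Absil and K. Kurdyka, On the stable equilibrium points of gradient systems, \emph{Systems Control Lett.} 55 (2006), 573--577.

\bibitem{BGT} M. Boulakia, S. Guerrero and T. Takahashi, Well-posedness for the coupling between a viscous incompressible fluid and an elastic structure, \emph{Nonlinearity} 32 (2019), 3548--3592.

\bibitem{Ch} A. Chakrabarti, S. Mora, F. Richard, T. Phou, J.-M. Fromental, Y. Pomeau and B. Audoly, Selection of hexagonal buckling patterns by the elastic Rayleigh--Taylor instability, \emph{J. Mech. Phys. Solids} 121 (2018), 234--257.

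\bibitem{C} D. Coutand, Global existence and convergence near equilibrium for the moving interface problem between Navier-Stokes and the linear wave equation, arXiv:2409.20468.

\bibitem{CS1} D. Coutand and S. Shkoller, Motion of an elastic solid inside an incompressible viscous fluid, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 25--102.

\bibitem{CS2} D. Coutand and S. Shkoller, The interaction between quasilinear elastodynamics and the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 179 (2006), 303--352.

\bibitem{DL} K. Disser and M. Luckas, Global existence and convergence to pressure waves in nonlinear fluid-structure interaction, arXiv:2209.10982.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{IKLT} M. Ignatova, I. Kukavica, I. Lasiecka and A. Tuffaha, Small data global existence for a fluid-structure model, \emph{Nonlinearity} 30 (2017), 848--898.

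\bibitem{IK} B. Ingimarson and I. Kukavica, Stability of both fixed and immersed fluid-elastic structure systems, arXiv:2612.20308.

\bibitem{IKO} B. Ingimarson, I. Kukavica and W. S. O\.za\'nski, Stabilization of an incompressible fluid-elastic structure system using a vacuum bubble, arXiv:2601.13430.

\bibitem{KO1} I. Kukavica and W. S. O\.za\'nski, Global well-posedness and exponential decay for a fluid-structure model with small data, arXiv:2110.15284.

\bibitem{KO2} I. Kukavica and W. S. O\.za\'nski, On a model of an elastic body fully immersed in a viscous incompressible fluid with small data, arXiv:2208.14859.

\bibitem{Lo} S. \L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 1963, 87--89.

\bibitem{Mo} S. Mora, T. Phou, J.-M. Fromental and Y. Pomeau, Gravity driven instability in elastic solid layers, \emph{Phys. Rev. Lett.} 113 (2014), 178301.

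\bibitem{RV} J.-P. Raymond and M. Vanninathan, A fluid-structure model coupling the Navier-Stokes equations and the Lam\'e system, \emph{J. Math. Pures Appl.} 102 (2014), 546--596.

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\end{thebibliography}

\end{document}
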